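# Noetherian spaces of labelled structures: a transfer theorem and the finest natural topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq proved that words of length at most $\omega$ over a Noetherian space form a Noetherian space. With Halfon and Lopez, he extended this to transfinite words. We define a topology on any class of labelled structures and characterize the classes for which it preserves Noetherianity. They include σ-scattered linear orders, infinite trees, and finite graphs under minors. Over second-countable alphabets, every natural Noetherian topology is contained in ours. We describe the sobrification in general, and give computable representations for countable words and infinite binary trees.

## 1. Introduction

### Previous results

A space is *Noetherian* if every ascending sequence of open sets stabilizes. No separation axiom is assumed. Every closed subset of a Noetherian space is a finite union of irreducible closed sets, and the irreducible closed sets are the points of the *sobrification*.

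An *S-representation* [5] of a Noetherian space consists of:

- a recursively enumerable set of codes for all irreducible closed sets, with decidable inclusion;
- a finite list of codes whose union is the space;
- an algorithm writing the intersection of two coded sets as a finite union of coded sets.

For a Noetherian space $X$, the best previous results I know are these.

- Finite words and finite trees over $X$ form Noetherian spaces [4], and inherit S-representations from $X$ [5].
- Goubault-Larrecq [1] proved that $X^{\le\omega}$ is Noetherian in the *asymptotic subword topology*. He found its sobrification and an S-representation.
- Goubault-Larrecq, Halfon and Lopez [2] proved that $X^{<\alpha}$ is Noetherian in the *regular subword topology*, for every ordinal $\alpha$, and described its sobrification.
- Lopez [3] proved a fixed-point theorem for Noetherian topologies. He applied it to transfinite words, inductive datatypes, and ordinal-branching trees of finite depth.

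A treatment of infinite trees is announced in [1]. I know of no published one for trees with infinite branches, nor for words indexed by general countable linear orders.

For a well-quasi-order (wqo), Nash-Williams [6] proved that the transfinite words *with finite range* again form a wqo; see [7, 8] for recent work. We show that this kind of statement is exactly what the topological problem needs.

### The pattern topology

A *concrete category* $\mathcal C$ is a set of objects, each with an underlying set, together with a family of maps between these sets, called morphisms. The family contains the identities and is closed under composition.

Let $\mathcal C(X)$ be the set of all labellings $w:A\to X$ of objects $A$. A map $f:X\to Y$ induces $f_*:w\mapsto f\circ w$. If $X$ is quasi-ordered, write $v\preceq w$ when some morphism $e:\operatorname{dom}v\to\operatorname{dom}w$ satisfies $v(a)\le w(e(a))$ for all $a$.

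Now let $X$ be a space. A *pattern* is a labelling $\pi$ of an object by open subsets of $X$ that uses **only finitely many distinct open sets**. Put
$$\langle\pi\rangle=\{w:\text{some morphism }e:\operatorname{dom}\pi\to\operatorname{dom}w\text{ has }w(e(a))\in\pi(a)\text{ for all }a\}.$$
These sets generate the *pattern topology* on $\mathcal C(X)$.

A *binary tree* is a prefix-closed subset of $\{0,1\}^*$, possibly empty or infinite. Morphisms of binary trees are the maps $e$ such that $e(si)$ extends $e(s)i$ for each node $si$, where $i\in\{0,1\}$.

### New results

**Theorem A (transfer).** *For a concrete category $\mathcal C$, the following are equivalent.*

- **(F)** *For every wqo $Q$, the finite-range members of $\mathcal C(Q)$ form a wqo.*
- **(N)** *For every Noetherian space $X$, the pattern topology on $\mathcal C(X)$ is Noetherian.*

*Both hold for any set of objects of one of the following kinds:*

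1. *σ-scattered linear orders (countable unions of scattered orders), with order embeddings; these include all ordinals and all countable linear orders;*
2. *rooted trees of height at most $\omega$ and arbitrary branching, with injective meet-preserving maps;*
3. *binary trees;*
4. *finite graphs, with the maps that send each vertex into its branch set in some minor model.*

In (N), the labellings may have arbitrary range.

On $X^{\le\omega}$ the pattern topology is the topology of [1]. On $X^{<\alpha}$ it contains the topology of [2], strictly in general (Proposition 3). So Theorem A strengthens the Noetherianity theorem of [2] even for ordinals.

The next theorem shows that the topology cannot be refined further. A *natural Noetherian topology* on $\mathcal C$ assigns to each second-countable Noetherian space $X$ a Noetherian topology $\tau_X$ on $\mathcal C(X)$, subject to two conditions:

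- $f_*$ is continuous whenever $f$ is;
- if $U\in\tau_X$ and $w\circ e\in U$ for a morphism $e$, then $w\in U$.

The topologies of [1, 2] are examples.

**Theorem B (optimality).** *Every natural Noetherian topology is contained in the pattern topology. Hence, under (F), the pattern topology is the finest natural Noetherian topology.*

A *skeleton* of $X$ is a finite set $P$ of irreducible closed sets such that $X$ and all sets $p\cap q$, for $p,q\in P$, are unions of members of $P$. Order $P$ by inclusion. For a downset (downward closed set) $D\subseteq\mathcal C(P)$, put
$$[\![D]\!]_P=\{w\in\mathcal C(X):\text{some }u\in D\text{ with the same domain has }w(a)\in u(a)\text{ for all }a\}.$$
An *ideal* is a nonempty directed downset.

**Theorem C (sobrification).** *Suppose $X$ and $\mathcal C(X)$ are Noetherian. The closed subsets of $\mathcal C(X)$ are exactly the sets $[\![D]\!]_P$. Such a set is irreducible if and only if $D$ is an ideal.*

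Let $\mathcal W$ be the category of countable linear orders, taken to be subsets of $\mathbb Q$. Let $\mathcal B$ be the category of binary trees. For these categories, the *definable topology* has as closed sets those $[\![D]\!]_P$ for which $D$ is definable in monadic second-order logic (MSO).

**Theorem D (effectivity).** *Let $X$ be a Noetherian space with an S-representation. Then the following spaces have S-representations:*

1. *$\mathcal W(X)$ and $\mathcal B(X)$, with the definable topology;*
2. *$X^{<\alpha}$, with the full pattern topology, for every $\alpha\le\omega^\omega$.*

The case $\alpha=\omega+1$ is the one treated in [1].

Some coarsening is necessary in (1). For nonempty $X$, both pattern topologies have uncountably many closed sets, so they have no S-representation. For words, take the well-ordered words of length less than $\alpha$, for each $\alpha<\omega_1$. For trees, take those whose space of branches is countable of Cantor–Bendixson rank less than $\alpha$.

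The deep external inputs are theorems of Kříž and of Robertson and Seymour, used for the examples in Theorem A, and standard results on MSO, used for Theorem D. They are stated where they are used.

## 2. Basic properties

A *bad sequence* in a space consists of points $x_k$ and open sets $V_k$, for $k\in\mathbb N$, with $x_k\in V_k$ and $x_l\notin V_k$ whenever $k<l$. The following lemma is standard [4, §9.7].

**Lemma 1.** *A space is Noetherian if and only if it has no bad sequence. It suffices to consider sets $V_k$ from a fixed subbase.*

*Proof.* A bad sequence gives the strictly ascending sets $V_0\cup\dots\cup V_k$. Conversely, a non-Noetherian space has a noncompact subspace. By Alexander's lemma, this subspace has a cover by subbasic sets with no finite subcover. Choose $x_k$ and $V_k$ recursively from that cover. ∎

A *view* of $X$ is a finite topology $L$ contained in the topology of $X$. Every finite family of open sets lies in a view. Write $x\le_L y$ if every member of $L$ containing $x$ contains $y$. Let $\preceq_L$ be the resulting quasi-order on $\mathcal C(X)$, and put
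$$N_L(v)=\{w:v\preceq_L w\}.$$
If $L\subseteq L'$, then $N_{L'}(v)\subseteq N_L(v)$.

**Lemma 2.** *The pattern topology has the following properties.*

1. *The sets $N_L(v)$ form a base of open neighbourhoods of $v$. In particular, $\preceq_L$-upsets are open.*
2. *If $f$ is continuous, so is $f_*$.*
3. *Give $X$ its specialization order. If $w$ has finite range, its closure is $\{v:v\preceq w\}$.*

*Proof.* (1) We have $N_L(v)=\langle\pi\rangle$, where $\pi(a)$ is the least member of $L$ containing $v(a)$. Conversely, $\langle\pi\rangle$ is a $\preceq_L$-upset whenever $L$ contains the range of $\pi$. Finitely many views lie in a common view.

(2) The preimage of $\langle\pi\rangle$ is $\langle a\mapsto f^{-1}(\pi(a))\rangle$.

(3) By (1), $v$ is in the closure of $w$ exactly when $v\preceq_L w$ for all $L$. This holds if $v\preceq w$. For the converse, take a view in which the closure of each letter of $w$ is closed. ∎

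By (1), restricting the set of objects gives the subspace topology.

**Proposition 3.** *On $X^{\le\omega}$, the pattern topology is the asymptotic subword topology. On $X^{<\alpha}$, it contains the regular subword topology. The inclusion is strict when $X=\{a,b\}$ is discrete and $\alpha>\omega^2$.*

*Proof.* The subbasic open sets of [1] are given by the patterns $U_1\cdots U_n$ and $U_1\cdots U_nV^\omega$. Any pattern $\pi$ of length $\omega$ has a prefix $U_1\cdots U_n$ after which it takes only values $V_1,\dots,V_r$ that occur infinitely often. Then
$$\langle\pi\rangle=\bigcap_j\langle U_1\cdots U_nV_j^\omega\rangle.$$
This proves the first claim.

The regular subword topology has as subbasic closed sets the products $F_1^{<\alpha_1}\cdots F_n^{<\alpha_n}$, with each $F_i$ closed [2, Definition 3.1]. Such a product is a $\preceq_L$-downset if the $F_i$ are closed in $L$. This proves the second claim.

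Let $u=(ab)^{\omega^2}$ and $v=(a^\omega b^\omega)^\omega$. Both have length $\omega^2$. Every nonempty suffix of $v$ has length $\omega^2$ and contains both letters. So a product containing $v$ has a factor with $F_i=X$ and $\alpha_i>\omega^2$, and therefore contains $u$. Thus $u$ is in the closure of $v$ for the regular subword topology.

However, every embedding of $(ab)^\omega$ into $v$ is cofinal, so $u\not\preceq v$. By Lemma 2(3), $u$ is not in the pattern closure of $v$. ∎

## 3. Proof of Theorem A

**(N) implies (F).** Give a wqo $Q$ its Alexandroff topology, which is Noetherian. If $v$ has finite range, then $\{w:v\preceq w\}=\langle a\mapsto{\uparrow}v(a)\rangle$ is open. A sequence of finite-range labellings with no increasing pair would therefore give a bad sequence in $\mathcal C(Q)$.

**(F) implies (N).** Suppose $X$ is Noetherian and $\mathcal C(X)$ is not. By Lemmas 1 and 2, there are labellings $w_n$ and views $L_n$ with
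$$w_m\not\preceq_{L_m}w_n\qquad(m<n).\tag{1}$$
Enlarging the views preserves (1), so assume $L_0\subseteq L_1\subseteq\cdots$.

On $Q=\mathbb N\times X$, define
$$(m,x)\le(n,y)\iff m\le n\ \text{ and }\ x\le_{L_m}y.$$
This relation is reflexive. It is transitive because the views increase.

We claim that $Q$ is a wqo. Given a sequence $(n_i,x_i)$, pass to a subsequence on which $n_i$ is nondecreasing. Let $V_i$ be the least member of $L_{n_i}$ containing $x_i$. Since $X$ has no bad sequence, $x_j\in V_i$ for some $i<j$. Then $(n_i,x_i)\le(n_j,x_j)$.

The equivalence relation associated with $\le_{L_n}$ has finitely many classes. Let $s_n:X\to X$ send each point to a fixed representative of its class. Define
$$v_n(a)=\bigl(n,\ s_n(w_n(a))\bigr).$$
Each $v_n\in\mathcal C(Q)$ has finite range. By (F), $v_m\preceq v_n$ for some $m<n$, through a morphism $e$. Since $L_m\subseteq L_n$, for every $a$ we have
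$$w_m(a)\le_{L_m}s_m(w_m(a))\le_{L_m}s_n(w_n(e(a)))\le_{L_m}w_n(e(a)).$$
This contradicts (1), and proves the equivalence.

**The examples.** For infinite $M\subseteq\mathbb N$, let $[M]^\omega$ be the space of its infinite subsets, with the product topology. A *bad array* in a quasi-order is a locally constant map $g$ on $[M]^\omega$ such that $g(Z)\not\le g(Z\setminus\{\min Z\})$ for every $Z$.

A category $\mathcal C$ is *well-behaved* if the following holds for every quasi-order $Q$. For every bad array $f:[\mathbb N]^\omega\to\mathcal C(Q)$, there are an infinite $M$ and a bad array $g:[M]^\omega\to Q$ with $g(Z)\in\operatorname{ran}f(Z)$ for all $Z\in[M]^\omega$.

We use two results of Kříž [9], which strengthen theorems of Laver and Nash-Williams; see also [10].

- The σ-scattered linear orders are well-behaved.
- Rooted trees of height at most $\omega$, with the children of each node well-ordered, are well-behaved. The morphisms are the injections preserving meets and the left-to-right order. This is his structured tree theorem applied to the category of ordinals.

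A standard Ramsey argument shows that well-behaved categories satisfy (F); compare [7]. Suppose the $v_n\in\mathcal C(Q)$ have finite range and $v_m\not\preceq v_n$ for all $m<n$. Apply the definition to $f(Z)=v_{\min Z}$ to obtain $M$ and $g$.

Put $M_0=M$. Given $M_i$, let $n_i=\min M_i$. The map $Z\mapsto g(\{n_i\}\cup Z)$ on $[M_i\setminus\{n_i\}]^\omega$ is locally constant and takes finitely many values. By the Galvin–Prikry theorem, it has a constant value $q_i$ on $[M_{i+1}]^\omega$ for some infinite $M_{i+1}\subseteq M_i\setminus\{n_i\}$.

For $i<j$, badness at $\{n_i,n_j\}\cup M_{j+1}$ gives $q_i\not\le q_j$. So $Q$ is not a wqo, and (F) follows.

This proves example 1. For example 2, well-order the children of each node arbitrarily. For example 3, fill each missing child with a leaf carrying a new label, incomparable to all others. An embedding of the resulting ordered trees restricts to a morphism of the original binary trees. For example 4, (F) is the graph minor theorem with vertex labels from a wqo, due to Robertson and Seymour [11]. ∎

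As in [1], there is a converse. If $\mathcal C$ has a nonempty object and $\mathcal C(X)$ is Noetherian, then so is $X$. Indeed, constant labellings and constant patterns turn a bad sequence in $X$ into one in $\mathcal C(X)$.

Only the patterns need to come from a category satisfying (F).

**Corollary 4.** *Let $X$ be Noetherian. On any set of $X$-labelled linear orders, for instance $X^{\mathbb R}$, the topology generated by σ-scattered patterns is Noetherian.*

*Proof.* Suppose $(w_n,\langle\pi_n\rangle)$ is a bad sequence, and let $e_n$ witness $w_n\in\langle\pi_n\rangle$. Then $(w_n\circ e_n,\langle\pi_n\rangle)$ is a bad sequence of σ-scattered words, contrary to Theorem A. Apply Lemma 1. ∎

## 4. Proof of Theorem B

Let $X$ be second-countable and Noetherian. Every open set is a finite union of basic sets, so there are only countably many open sets. Choose views $L_0\subseteq L_1\subseteq\cdots$ that exhaust them.

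Suppose $U\in\tau_X$ is not open in the pattern topology. Then some $w:A\to X$ in $U$ has $N_{L_n}(w)\not\subseteq U$ for every $n$. Choose $w_n\notin U$ and a morphism $e_n$ witnessing $w\preceq_{L_n}w_n$. The labelling $y_n=w_n\circ e_n$ of $A$ satisfies
$$y_n\notin U,\qquad w(a)\le_{L_n}y_n(a)\quad(a\in A).\tag{2}$$

We build a new alphabet, in the spirit of Rado's counterexample for powersets of wqos. Let $Y=\mathbb N\times A$, and define $f_m:Y\to X$ by
$$f_m(n,a)=\begin{cases}y_n(a)&\text{if }m<n,\\ w(a)&\text{if }m\ge n.\end{cases}$$
Give $Y$ the topology generated by the countably many sets $f_m^{-1}(V)$, with $V$ open in $X$.

**Claim.** *$Y$ is Noetherian.*

Otherwise there is a bad sequence of points $p_k=(n_k,a_k)$ and sets $f_{m_k}^{-1}(V_k)$. Put $x_k=f_{m_k}(p_k)\in V_k$. After passing to a subsequence, one of two cases holds.

*Case 1: $n_k$ is constant.* Thin the sequence further so that the truth value of $m_k<n_k$ is constant. For $k<l$ we then have $x_l=f_{m_k}(p_l)\notin V_k$.

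*Case 2: $n_k$ is strictly increasing.* Thin the sequence further so that $n_l>m_k$ and $V_k\in L_{n_l}$ whenever $k<l$. Then $y_{n_l}(a_l)=f_{m_k}(p_l)\notin V_k$. By (2), also $w(a_l)\notin V_k$. The point $x_l$ is one of these two points, so $x_l\notin V_k$.

In both cases $(x_k,V_k)$ is a bad sequence in $X$. This contradiction proves the claim.

So $\tau_Y$ is defined and Noetherian. Let $v_n\in\mathcal C(Y)$ be the labelling $a\mapsto(n,a)$, and let $U_m=((f_m)_*)^{-1}(U)\in\tau_Y$. We have $f_n\circ v_n=w\in U$, whereas $f_m\circ v_n=y_n\notin U$ for $m<n$. Thus $(v_n,U_n)$ is a bad sequence, a contradiction.

Finally, under (F), the pattern topology is itself a natural Noetherian topology, by Theorem A and Lemma 2. ∎

**A consequence.** For a wqo $X$, the specialization order of $X^{\le\omega}$ is the subword order [1]. No natural Noetherian topology extends this to length $\omega^2$.

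To see this, take $X=(\mathbb N,\le)$, $v=(0\,1\,2\cdots)^\omega$ and $w=0^\omega1^\omega2^\omega\cdots$. The first block of $v$ can only embed cofinally in $w$, so $v\not\preceq w$. But in any view $L$, all large integers are equivalent and lie above every letter, so $v\preceq_L w$. By Theorem B, $v$ is in the closure of $w$ in every natural Noetherian topology.

## 5. Proof of Theorem C

The next argument resembles the closure under minimal upper bounds in Plotkin's theory of SFP domains [12]. The *components* of a closed set are its finitely many maximal irreducible closed subsets.

**Lemma 5.** *Every finite set of irreducible closed subsets of a Noetherian space $X$ lies in a skeleton. Given an S-representation, such a skeleton can be computed.*

*Proof.* Let $E_0$ consist of the given sets and the components of $X$. Obtain $E_{n+1}$ from $E_n$ by adding the components of $p\cap q$ for all $p,q\in E_n$. Each $E_n$ is finite.

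For $n\ge1$, every member of $E_{n+1}\setminus E_n$ is strictly contained in a member of $E_n\setminus E_{n-1}$. If the process never stopped, König's lemma would give an infinite strictly descending chain of closed sets. So it stops, and the result is a skeleton. Each step is effective in an S-representation. ∎

Let $P$ be a skeleton. Each $x\in X$ lies in a least member $r_P(x)$ of $P$. Indeed, let $p$ be a minimal member containing $x$, and suppose $x\in q\in P$. Some member contained in $p\cap q$ contains $x$, so $p\subseteq q$.

The map $r_P:X\to P$ is surjective, since an irreducible set is not a finite union of proper closed subsets. For a downset $D$ we have $[\![D]\!]_P=((r_P)_*)^{-1}(D)$. Therefore:

> **(3)** The map $D\mapsto[\![D]\!]_P$ preserves unions and intersections, and preserves and reflects inclusion.

The unions of members of $P$ are the closed sets of a view $L_P$. We have $x\le_{L_P}y$ exactly when $r_P(x)\subseteq r_P(y)$. So the sets $[\![D]\!]_P$ are exactly the $\preceq_{L_P}$-downsets, and they are closed.

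Conversely, every open subset of $\mathcal C(X)$ is compact, so it is a finite union of sets $N_L(v)$. It is therefore a $\preceq_L$-upset for a single view $L$. Apply Lemma 5 to the components of the closed sets of $L$. This gives a skeleton $P$ with $L\subseteq L_P$, and proves the first assertion of Theorem C.

Now let $P\subseteq P'$ be skeletons. For $p'\in P'$, let $\rho(p')$ be the least member of $P$ containing $p'$. It exists, and equals $r_P(x)$ for any $x$ with $r_{P'}(x)=p'$. Hence
$$[\![D]\!]_P=[\![\rho_*^{-1}(D)]\!]_{P'}.\tag{4}$$
The map $\rho$ is monotone, fixes $P$ pointwise, and satisfies $p'\subseteq\rho(p')$. So $\rho_*^{-1}(D)$ is the downward closure of $D$ in $\mathcal C(P')$. In particular, it is an ideal if $D$ is.

Suppose $D$ is an ideal and $[\![D]\!]_P\subseteq F_1\cup F_2$, with $F_1,F_2$ closed. By Lemma 5 and (4), express all three sets over one skeleton $P'\supseteq P$. An ideal contained in a union of two downsets is contained in one of them. By (3), $[\![D]\!]_P$ lies in $F_1$ or in $F_2$. It is nonempty, so it is irreducible.

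If $D$ is empty, so is $[\![D]\!]_P$. If $u,v\in D$ have no common upper bound in $D$, then $D=(D\setminus{\uparrow}u)\cup(D\setminus{\uparrow}v)$. By (3), $[\![D]\!]_P$ is then reducible. ∎

## 6. Proof of Theorem D

Let $\mathcal C$ be $\mathcal W$ or $\mathcal B$, and let $P$ be a finite poset. Words are considered up to isomorphism, and $\varepsilon$ denotes the empty word or tree. "Definable" means MSO-definable, using the order on words, the prefix order and two successors on trees, and predicates for the letters.

Write $u\equiv_k v$ if $u$ and $v$ satisfy the same sentences of quantifier rank at most $k$. We use two standard facts.

- **Decidability** (Rabin [13]). MSO satisfiability over $\mathcal C(P)$ is decidable, uniformly in $P$.
- **Composition** (see Shelah [14]). The relation $\equiv_k$ has finitely many classes, each definable. The class of a concatenation, finite or infinite, is unchanged when its factors are replaced by equivalent words. The class of a tree is unchanged when the subtrees at an antichain of positions are replaced by equivalent trees.

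We first decompose every definable downset into ideals of an explicit form.

### 6.1. Expressions

**Words.** An *atom* is one of the following:

- $p^?=\{\varepsilon\}\cup\{q\in P:q\le p\}$, for $p\in P$;
- $M$, $M^\omega$ or $M^{\omega^*}$, where $M$ is a nonempty definable downset with $MM\subseteq M$.

Here $M^\omega$ and $M^{\omega^*}$ consist of the products $u_0u_1\cdots$ and $\cdots u_1u_0$ of possibly empty words $u_i\in M$. A *word expression* is a finite product of atoms. This extends the word products of [1], where $M=F^*$.

**Trees.** Write $a(s,t)$ for the tree with root label $a$ and subtrees $s,t$. For sets $I,J$, let $a(I,J)$ be the downward closure of $\{a(s,t):s\in I,\ t\in J\}$.

A *step* is a symbol $a(\square,E)$ or $a(E,\square)$, where $a\in P$ and $E$ is a nonempty definable downset, called its *side set*. An instance of a step is the one-hole context obtained by choosing a tree from $E$.

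For a finite word $g$ of steps, let $g[K]$ be the downward closure of the set of trees obtained by nesting instances of these steps, in order, around a member of $K$. For an $\omega$-word $g$, define $\operatorname{comb}(g)$ in the same way by infinite nesting. Extend both notations to sets of words by taking unions.

*Tree expressions* are generated by the following rules; compare [16] for finite trees.

- $\{\varepsilon\}$ is an expression.
- A nonempty definable downset $M$ with $a(M,M)\subseteq M$ for some $a$ is an expression.
- $\operatorname{comb}(\Gamma^\omega)$ is an expression, for each nonempty finite set $\Gamma$ of steps.
- If $I,J$ are expressions and $\Gamma$ is a finite set of steps, then $a(I,J)$ and $\Gamma^*[I]$ are expressions.

**Lemma 6.** *Every expression denotes an ideal, and a sentence defining it can be computed. The expressions, with the sets $M$ and $E$ given by sentences, form a decidable set.*

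*Proof.* Word expressions are nonempty downsets, since a factorization of a word induces one of each subword. Each atom $p^?$ has a greatest element. Two members $u,v$ of $M$ lie below $uv$. Two members $\prod u_i$ and $\prod v_i$ of $M^\omega$ lie below $\prod u_iv_i$, and $M^{\omega^*}$ is symmetric. Finite products of directed sets are directed.

Finite products are definable by quantifying over initial segments. A countable word $x$ lies in $M^\omega$ exactly when $x_{\le i}\in M$ for every position $i$. Again $M^{\omega^*}$ is symmetric.

Tree expressions are nonempty downsets by construction. Two members $s,t$ of $M$ lie below $a(s,t)$. For $\operatorname{comb}(\Gamma^\omega)$, interleave the two sequences of contexts. For $a(I,J)$, take upper bounds in each argument. For $\Gamma^*[I]$, the trees $c[t]$ and $c'[t']$ lie below $c[c'[t'']]$, where $t''\in I$ bounds $t$ and $t'$.

The following descriptions give MSO definitions.

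- $a(I,J)=I\cup J\cup\{b(s,t):b\le a,\ s\in I,\ t\in J\}$.
- Call a path from the root a *$\Gamma$-path* if, at each node it leaves, some step of $\Gamma$ has its hole in the direction taken, its letter above the node's label, and the other subtree in its side set. Paths may have length zero and may end at an empty subtree. A tree lies in $\Gamma^*[I]$ exactly when a finite $\Gamma$-path ends at a subtree in $I$ or in a side set of $\Gamma$.
- A tree lies in $\operatorname{comb}(\Gamma^\omega)$ exactly when it has an infinite $\Gamma$-path, or a finite one ending at a subtree in a side set of $\Gamma$.

To verify the last two, follow the nodes that an embedding sends to the spine of the nested contexts. They form a path from the root. Once the image leaves the spine, the remaining subtree maps into a single side tree or into the final tree. Conversely, such a path gives an embedding.

Finally, all conditions on $M$ and $E$ are expressible in MSO, hence decidable. To express downward closure, quantify over a subset of positions (meet-closed, for trees) and a labelling of it by smaller letters. ∎

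### 6.2. Decomposition

**Proposition 7.** *Every definable downset of $\mathcal C(P)$ is a finite union of expressions.*

*Proof.* Call a finite union of expressions *good*. Fix $k\ge1$ such that the given downset $D$ is a union of $\equiv_k$-classes and $\{\varepsilon\}$ is a class.

Let $\sqsubseteq$ be the transitive closure of the union of $\preceq$ and $\equiv_k$. Put $I_w=\{v:v\sqsubseteq w\}$. There are finitely many sets $I_w$. Each is a definable downset, and $D$ is a union of them.

Any relation $v\sqsubseteq w$ is witnessed by a chain alternating between $\preceq$ and $\equiv_k$. By cutting out repetitions of classes and then padding, we can take all these chains to have one fixed length. It follows that $\sqsubseteq$ is compatible with arbitrary concatenations, and with simultaneous replacement of subtrees at an antichain, because $\preceq$ and $\equiv_k$ both are.

We show by induction on inclusion that each $I=I_w$ is good. Call $x\in I$ *large* if $I_x=I$, and *small* otherwise. Anything below a small element is small. If $x$ is small, then $I_x$ is good by induction.

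**Words.** If $II\subseteq I$, then $I$ is an atom. Assume otherwise. Then no member of $I$ is a product $uv$ of two large words, since that would give $II=I_uI_v\subseteq I_{uv}\subseteq I$.

Let $x\in I$. Write $x=uv$, where $u$ occupies the initial segment of positions $i$ for which $x_{\le i}$ is small. For each position $i$ of $v$, the prefix $x_{\le i}$ is large, so $x_{>i}$ is small.

We find a good set $G$ with $u\in G\subseteq I_u$.

- If $u$ is empty, take $G=\{\varepsilon\}$.
- If $u$ has a last position, then $u$ is small. Take $G=I_u$.
- Otherwise, countability and Ramsey's theorem give a factorization $u=u_0u_1u_2\cdots$ into nonempty words, with $u_1u_2\equiv_k u_1\equiv_k u_j$ for all $j\ge1$. Then $u_0$ is small, and $M=I_{u_1}$ satisfies $MM\subseteq M$. Take $G=I_{u_0}M^\omega$.

Similarly, we find a good set $H$ with $v\in H\subseteq I_v$.

- If $v$ is empty, take $H=\{\varepsilon\}$.
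- If $v=pv'$ with $p\in P$, then $v'$ is small. Take $H=p^?I_{v'}$.
- Otherwise, take a Ramsey factorization $v=\cdots v_2v_1v_0$ as above. Then $v_0$ is small. Take $H=(I_{v_1})^{\omega^*}I_{v_0}$.

Now $x\in GH\subseteq I_x\subseteq I$. Each $GH$ is good, and only finitely many such sets arise as $x$ varies. So $I$ is good.

**Trees.** If $\varepsilon$ is large, then $I=\{\varepsilon\}$. If $I$ contains $a(s,t)$ with $s$ and $t$ both large, then $a(I,I)\subseteq I$. In either case $I$ is an expression. Assume neither holds.

Let $\Sigma$ be the finite set of steps whose side set is $I_t$ for a small $t$. In a large tree $x$, start at the root and follow the unique large immediate subtree for as long as there is one. By the compatibility of $\sqsubseteq$ with replacement, one of the following holds:

- $x\in g[K]\subseteq I$, where $g\in\Sigma^*$ and $K=a(I_s,I_t)$ with $s,t$ small;
- $x\in\operatorname{comb}(g)\subseteq I$, where $g\in\Sigma^\omega$.

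There are finitely many such sets $K$, and each is good.

Deleting contexts from a nested sequence gives a smaller tree. So the sets
$$\{g\in\Sigma^*:g[K]\subseteq I\}\quad\text{and}\quad\{g\in\Sigma^\omega:\operatorname{comb}(g)\subseteq I\}$$
are closed under subwords, within $\Sigma^*$ and $\Sigma^\omega$ respectively. Apply [1, Theorem 5.13 and Proposition 5.17] to the finite discrete alphabet $\Sigma$. These two sets are finite unions of sets $B$ and $B\Gamma^\omega$ respectively. Here $\emptyset\ne\Gamma\subseteq\Sigma$, and $B$ is a finite product of factors $\gamma^?$ and $\Delta^*$, with $\gamma\in\Sigma$ and $\Delta\subseteq\Sigma$.

The operations $\Delta^*[\,\cdot\,]$ and $a(\cdot,\cdot)$ distribute over finite unions, so they preserve goodness. So does $\gamma^?[\,\cdot\,]$, because the side set of $\gamma$ is good. Hence all the resulting sets $B[K]$ and $B[\operatorname{comb}(\Gamma^\omega)]$ are good. Together with the sets $I_x$ for small $x$, they form a finite family whose union is $I$. ∎

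### 6.3. The definable topology

The pullback in (4) preserves definability, effectively. By Lemma 5 and (3), the sets $[\![D]\!]_P$ with $D$ definable are therefore closed under finite unions and intersections. They are closed in the pattern topology, which is Noetherian, so arbitrary intersections reduce to finite ones. Thus they are the closed sets of a Noetherian topology.

For an expression $G$ over a skeleton $P$, the set $[\![G]\!]_P$ is irreducible in the pattern topology, by Lemma 6 and Theorem C. It is then irreducible in the definable topology too. By Proposition 7, every closed set of the definable topology is a finite union of such sets. Consequently, **the irreducible closed sets of the definable topology are exactly the sets $[\![G]\!]_P$.**

Take as codes the pairs $(P,G)$, with $P$ given by a finite list of codes for $X$. These pairs are recursively enumerable.

To decide inclusion between finite unions of coded sets, compute a common skeleton, pull back by (4), and apply (3) and Rabin's theorem.

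To decompose an intersection, or the whole space, write it as $[\![D]\!]_P$ with $D$ definable. Enumerate finite unions of expressions over $P$ until one equals $D$. Equality is decidable, and the search ends by Proposition 7. This proves Theorem D(1).

Every closed subspace also inherits an S-representation: keep the codes of the sets it contains, and decompose it by the same search.

### 6.4. Words of length less than $\omega^\omega$

**Lemma 8.** *If $v\in P^{<\omega^\omega}$, then ${\uparrow}v\subseteq\mathcal W(P)$ is definable.*

*Proof.* We use the classical argument of Erdős and Rado [15]. A *term* is a nonempty word built from letters by concatenation and $t\mapsto t^\omega$. We claim that for each $n$ there is a finite set $T_n$ of terms such that every word of length less than $\omega^{n+1}$ is $\preceq$-equivalent to a finite product of members of $T_n$.

Take $T_0=P$. Given $T_n$, a word of length $\omega^{n+1}$ is equivalent to an $\omega$-product of members of $T_n$. This is equivalent to a finite product followed by $(t_1\cdots t_r)^\omega$, where $t_1,\dots,t_r$ are the distinct members occurring infinitely often. Add these finitely many $\omega$-powers to $T_n$ to obtain $T_{n+1}$. The claim follows, since a word of length less than $\omega^{n+2}$ is a finite product of words of length at most $\omega^{n+1}$.

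Now use induction on terms. The empty word and single letters are immediate, and ${\uparrow}(st)=({\uparrow}s)({\uparrow}t)$. Finally, $t^\omega\preceq x$ exactly when $x$ has a set of positions $z_0<z_1<\cdots$ of order type $\omega$ such that each factor on $[z_i,z_{i+1})$ lies in ${\uparrow}t$. This is an MSO condition. ∎

Let $D$ be any downset of $\mathcal W(P)$. Since $P^{<\omega^\omega}$ is a wqo [6], the upset $P^{<\omega^\omega}\setminus D$ has a finite basis $v_1,\dots,v_r$. The definable downset $\mathcal W(P)\setminus\bigcup_i{\uparrow}v_i$ agrees with $D$ on $P^{<\omega^\omega}$. By Theorem C, the definable and pattern topologies therefore agree on $X^{<\omega^\omega}$.

For $\alpha<\omega^\omega$, the condition "well-ordered of length less than $\alpha$" is definable, by Lemma 8 for a one-letter alphabet. So $X^{<\alpha}$ is a closed subspace for the definable topology, and §6.3 applies.

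For $\alpha=\omega^\omega$, let $Z$ be the closed subspace of all countable well-ordered words, with the definable topology. It has an S-representation.

We recall the fact, going back to Büchi, that every countable well-ordered word over $P$ is $\equiv_k$-equivalent to one of length less than $\omega^\omega$. This follows by induction on length. The successor case is immediate from composition. At a limit length, a Ramsey factorization gives an equivalent word $uv^\omega$ with $u,v$ shorter than the original, and the induction hypothesis applies to both.

Now express two distinct closed subsets of $Z$ over one skeleton $P$. The symmetric difference of the corresponding downsets is definable and nonempty, so it contains a word of length less than $\omega^\omega$. That word lifts along the surjection $r_P$. Hence
$$F\longmapsto F\cap X^{<\omega^\omega}$$
is an isomorphism between the lattices of closed subsets of $Z$ and of $X^{<\omega^\omega}$. An S-representation depends only on this lattice. This proves Theorem D(2). ∎
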